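\documentclass[prb,twocolumn,aps]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\lB}{\ell_B}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Divergence of the central peak of the zeroth Landau level in graphene with smooth non-diagonal disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bond disorder broadens the $n=0$ Landau level of graphene into a band with three maxima. The existing analytical description of this shape assumes strongly anisotropic disorder and obtains a central peak of finite height from an interpolation with adjustable parameters. We treat smooth Gaussian disorder of arbitrary anisotropy, with no approximation beyond the projection onto the level. First, we find the shape of the whole band in the limit of strong magnetic field, $B$. The central peak holds one state per vortex of the inter-valley amplitude and is flanked by an $|E|^3$ pseudogap. Second, for disorder with a momentum cutoff, we prove that the peak is infinitely high already at a finite field. Although the level has no $\delta$-function at $E=0$, the number of states within $\pm E$ exceeds $E^{\alpha}$ at all small $E$, with an explicit $\alpha\propto 1/B$. The proof turns the delocalization at $E=0$, which we derive from a half-integer winding number, into a bound on the density of states.
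\end{abstract}

\maketitle

\section{Introduction}

The shape of the lowest Landau level (LL) in a white-noise potential has been known exactly for four decades.\cite{Wegner,Brezin} For two-component electrons this solution survives only for special combinations of scattering amplitudes.\cite{Tu} Graphene with random bonds is not among these cases. Its $n=0$ LL is broadened by inter-valley scattering alone,\cite{Koshino} and simulations\cite{Koshino,Goswami} show two broad maxima with a narrow peak between them.

The corresponding model was introduced by Hikami, Shirai, and Wegner,\cite{HSW} whose expansion in the inverse number of components gave a logarithmic enhancement of the density of states at $E=0$. Lee\cite{Lee} developed a semiclassical picture for smooth disorder, in which the states at the band center are tied to the zeros of the scattering amplitude. Numerical studies\cite{Hanna,Minakuchi} were limited by the sample size and left open whether the peak diverges. For two-dimensional metals with chiral symmetry, renormalization-group and strong-disorder arguments\cite{Gade,MDH,MRF} predict a strong singularity. These arguments are not proofs, and the symmetry alone does not decide the matter, since chiral systems can also be insulators.\cite{MDH,Konig}

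The work closest to ours is that of Malla and Raikh.\cite{MR} They assumed that the imaginary part of the amplitude is smooth and weak, and argued that delocalization at $E=0$ switches off the repulsion of levels $E$ and $-E$. With a three-parameter interpolation for the repulsion they reproduced the three maxima. In their theory the lowest levels stay in place, so that the central peak has a finite height.

Our goal is to obtain the shape from the Hamiltonian itself, for any anisotropy. In Sec.~III we find its strong-field limit at all energies. In Secs.~IV and V, which contain the main result, we prove that at a fixed strong field the central peak diverges at least as a power law. To our knowledge, no divergence had been proved for this model.

\section{Non-diagonal disorder}

When the disorder is weak compared to the LL spacing, the Hamiltonian in the space of two valleys is\cite{HSW,MR}
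\begin{equation}
\label{H}
H=\begin{pmatrix}0&T^{\dagger}\\ T&0\end{pmatrix},\qquad T=PhP,\qquad h=h_1+ih_2.
\end{equation}
Here $P$ projects onto the $n=0$ LL. Its kernel has the modulus $(2\pi\lB^2)^{-1}\exp(-|\bm r-\bm r'|^2/4\lB^2)$, where $\lB$ is the magnetic length. We write the random fields as convolutions
\begin{equation}
\label{fields}
h_1=\Gamma\,u_1*\xi_1,\qquad h_2=\gamma\,u_2*\xi_2,
\end{equation}
where $\xi_{1,2}$ are independent real Gaussian white noises of unit strength and $\Gamma,\gamma>0$. The functions $u_j$ are real and radially symmetric, and decay faster than any power together with all derivatives. We normalize them by $\int u_j^2=1/2$ and define the correlation radii by $R_j^{-2}=2\int(\partial_xu_j)^2$. The local value of $h$ is then distributed as
\begin{equation}
{\cal P}(h)=\frac{1}{\pi\Gamma\gamma}\exp\Big(-\frac{h_1^2}{\Gamma^2}-\frac{h_2^2}{\gamma^2}\Big).
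\end{equation}

Let $\Pi_E$ be the spectral projector of $H$ onto $[-E,E]$. We study the mean number of states per unit area in this interval,
\begin{equation}
N(E)=\langle\operatorname{tr}\Pi_E(\bm r,\bm r)\rangle=\int_{-E}^{E}dE'\rho(E').
\end{equation}
If the energies were simply $\pm|h(\bm r)|$, the density of states would be
\begin{equation}
\label{cl}
\rho_{\rm cl}=\frac{|E|}{\pi\lB^2\Gamma\gamma}\,
e^{-\frac{E^2}{2\Gamma^2}-\frac{E^2}{2\gamma^2}}\,
I_0\Big(\frac{E^2}{2\Gamma^2}-\frac{E^2}{2\gamma^2}\Big).
\end{equation}
This is the expression obtained in Ref.~\onlinecite{MR} before the interpolation is made. It has no central peak. We will prove two statements.

{\em Shape.} Define
\begin{align}
\rho_*(E)&=n_v\,\delta(E)+\rho_{\rm cl}(E)\,{\cal F}(E^2/E_0^2),\label{shape}\\
{\cal F}(y)&=y\sum_{n=1}^{\infty}\frac{e^{-y/n}}{n^2},\\
n_v&=\frac{1}{2\pi R_1R_2},\qquad E_0^2=\frac{\Gamma\gamma\lB^2}{R_1R_2},\label{nv}
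\end{align}
and let $N_*(E)=\int_{-E}^E\rho_*$. As $\lB\to0$ at fixed disorder, $N(E)/N_*(E)\to1$ uniformly in $E\ge\Gamma(\lB/R_1)^m$, for any fixed $m$.

{\em Divergence.} Let $u_1=u_2=u$, and let the Fourier transform $\hat u(q)\ge0$ vanish for $q\ge1/R_c$. Assume that $\hat u(0)>0$ and that every positive power of $\hat u$ is a Lipschitz function. An example is $\hat u\propto\exp[-1/(1-q^2R_c^2)]$. If
\begin{equation}
\label{alpha}
\alpha\equiv12g<1,\qquad
g=\frac{\lB^2}{R_c^2}\Big(\frac{\Gamma^2}{\gamma^2}+\frac{\gamma^2}{\Gamma^2}\Big)^{1/2},
\end{equation}
then $N(0)=0$, while for all sufficiently small $E>0$
\begin{equation}
\label{main}
N(E)\ge\frac{1}{R_c^2}\Big(\frac{E}{\Gamma}\Big)^{\alpha}.
\end{equation}
Thus the density of states averaged over $[-E,E]$ grows at least as $E^{\alpha-1}$. For $\Gamma=\gamma$ it suffices that $R_c\ge4.2\,\lB$.

\section{Density of states in a strong field}

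In this section we measure lengths in units of $R_1$ and energies in units of $\Gamma$. The letter $C$ denotes constants independent of $\lB$.

\subsection{Reduction to a local problem}

Let $|0\rangle$ be the normalized orbital proportional to $P(\bm r,0)$. We condition the disorder on $h(0)=\lB\zeta$. Denote by $\mu_\zeta(x)$ the probability that a measurement of $|H|/\lB$ in the state $|0\rangle$ gives at most $x$, averaged over the two valleys and over the conditioned disorder. Then, exactly,
\begin{equation}
\label{local}
N(\lB x)=\frac1\pi\int d^2\zeta\,{\cal P}(\lB\zeta)\,\mu_\zeta(x).
\end{equation}
Replacing $\mu_\zeta(x)$ by the step function $\Theta(x-|\zeta|)$ gives $N_{\rm cl}$, the integral of Eq.~(\ref{cl}).

To control the difference, rescale the coordinates by $\lB$. The amplitude in $H/\lB$ becomes $\zeta+f(\bm r)$, with
\begin{equation}
\label{f}
f(\bm r)=\int_0^1dt\;\bm r\cdot(\nabla h)(t\lB\bm r).
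\end{equation}
Accordingly $H/\lB=Z+W$, where $Z^2=|\zeta|^2$ and $W$ is built from $f$. The conditioned gradient is Gaussian, with bounded variance and with mean $O(\lB|\zeta|)$. Hence
\[
\langle|f(\bm r)|^k\rangle\le C_k\,r^k(1+\lB|\zeta|)^k .
\]
The expectation in $|0\rangle$ of a product of $k$ factors $PfP$ or $Pf^*P$ is an integral over a chain of Gaussian kernels. By H\"older's inequality its average is $O[(1+\lB|\zeta|)^k]$. Expanding the fourth power of $(H/\lB)^2-|\zeta|^2=ZW+WZ+W^2$, we get
\begin{equation}
\int d\mu_\zeta(x)\,(x^2-|\zeta|^2)^4\le C(1+|\zeta|)^4(1+\lB|\zeta|)^8 .
\end{equation}
Since $\big|x-|\zeta|\big|(1+|\zeta|)\le1+2\big|x^2-|\zeta|^2\big|$, Chebyshev's inequality yields
\begin{equation}
\label{cheb}
\big|\mu_\zeta(x)-\Theta(x-|\zeta|)\big|\le\frac{C(1+\lB|\zeta|)^8}{1+(x-|\zeta|)^4}.
\end{equation}
In Eq.~(\ref{local}) the numerator is absorbed by ${\cal P}$, so that $|N-N_{\rm cl}|\le C\min(1+x,\lB^{-1})$. As $N_{\rm cl}$ is of order $\min(x^2,\lB^{-2})$, we find
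\begin{equation}
\label{outer}
N(E)/N_{\rm cl}(E)=1+O(\lB/E+\lB),\qquad E\ge\lB .
\end{equation}

\subsection{Vortices and the pseudogap}

Now let $\lB\to0$ at fixed $x>0$. Equation (\ref{cheb}) supplies an integrable majorant, so the limit can be taken inside Eq.~(\ref{local}). The amplitude tends to $\zeta+\bm r\cdot\nabla h(0)$, where $\nabla h(0)$ is independent of $h(0)$. The operators converge on finite combinations of circular orbitals, which form a core for the limiting operator. Therefore the spectral measures converge as well.

The linear amplitude vanishes at one point, $\bm r_0$, which is a vortex of $h$. Upon projection, $\bm r$ becomes the guiding center, whose components have the commutator $\pm i$. The limiting block, $T^{(1)}$, thus obeys
\[
[T^{(1)},T^{(1)\dagger}]=\pm2J,\qquad J=\partial_xh_1\partial_yh_2-\partial_yh_1\partial_xh_2 .
\]
Either $T^{(1)}$ or its adjoint equals $(2|J|)^{1/2}a$, where $a$ is an annihilation operator. The spectrum consists of one zero mode and the levels $\pm(2n|J|)^{1/2}$, $n\ge1$.

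We change variables using $d^2\zeta=|J|\,d^2r_0$ and shift the vortex to the origin. The state $|0\rangle$ then runs over all coherent states, whose projectors integrate to $2\pi P$. The integral in Eq.~(\ref{local}) becomes a trace:
\begin{equation}
\label{inner}
N(\lB x)\to{\cal P}(0)\Big\langle|J|\Big[1+2\sum_{n\ge1}\Theta\big(x^2-2n|J|\big)\Big]\Big\rangle .
\end{equation}
The four derivatives in $J$ are independent Gaussians. Hence $J$ has the characteristic function $(1+k^2J_0^2)^{-1}$, with $J_0=\Gamma\gamma/2R_1R_2$, and $t=|J|/J_0$ is distributed as $e^{-t}$. The right-hand side of Eq.~(\ref{inner}) equals
\begin{equation}
\label{inner2}
n_v\Big[1+2\sum_{n\ge1}\int_0^{E^2/nE_0^2}dt\;te^{-t}\Big],\qquad E=\lB x.
\end{equation}
Here $n_v={\cal P}(0)\langle|J|\rangle$ is given by Eq.~(\ref{nv}). It is the Kac--Rice density of zeros of $h$.\cite{Berry} Because $2n_v/E_0^2=1/(\pi\lB^2\Gamma\gamma)$, Eq.~(\ref{inner2}) is also the limit of $N_*(\lB x)$.

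\subsection{Width of the central peak}

Almost surely, a unit square $S$ contains finitely many zeros of $h$, all with $J\ne0$. Near one of them the Taylor series gives $T/\lB=T^{(1)}+\lB T^{(2)}+\dots$, where each term is a polynomial in $a$ and $a^\dagger$. Suppose that $T^{(1)}\propto a$; otherwise consider $T^\dagger$. The operator $a$ maps the finite combinations of its Fock states {\em onto} themselves. Starting from its vacuum, we can therefore solve $T\psi=0$ to any order in $\lB$. This construction is standard.\cite{BU}

The truncated solutions have $\|H\psi\|=O(\lB^{m+1})$, and each shrinks to its own vortex as $\lB\to0$. It follows that the lower limit of $\Tr(1_S\Pi_E1_S)$ at $E=\lB^m$ is at least the number of vortices in $S$. By Fatou's lemma, $N(\lB^m)\ge n_v-o(1)$.

The function $N$ is monotonic, and Eq.~(\ref{inner2}) is continuous and tends to $n_v$ as $x\to0$. Hence $N/N_*\to1$ uniformly for $\lB^m\le E\le x_0\lB$, with any fixed $x_0$. For $E>x_0\lB$ we use Eq.~(\ref{outer}) and the limit ${\cal F}(\infty)=1$, and then let $x_0\to\infty$. This proves the first statement of Sec.~II.

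\section{Delocalization at $E=0$}

From now on the magnetic field is fixed and the disorder has a momentum cutoff. We set $R_c=1$ and $\epsilon=\lB^2$, and keep $\Gamma$ as the unit of energy. The large parameter will be the size, $L$, of a sample. We call a quantity {\em negligible} if it decays faster than any power of $L$, and we discard events of negligible probability. In particular, Gaussian tail bounds allow us to assume that $|h|\le\ln L$ in the sample, so that $\|T\|\le\ln L$.

The argument below is akin to the odd-even effect in chiral wires\cite{Brouwer} and to the protection of delocalization by a statistical symmetry.\cite{Fulga}

Take an $L\times L$ cell with an integer number, $n_L=L^2/2\pi\epsilon$, of flux quanta. Continue the white noises from this cell periodically along $x$ and {\em antiperiodically} along $y$. The statistics do not depend on the position of the cell. Choose the wave functions periodic along $y$ in one valley and antiperiodic in the other. In the Landau gauge, $T$ is then an $n_L\times n_L$ matrix $T_{X'X}$ between orbitals centered at
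\begin{equation}
X\in\frac{L}{n_L}\mathbb Z,\qquad X'\in\frac{L}{n_L}\Big(\mathbb Z+\frac12\Big)\pmod L .
\end{equation}
Owing to the cutoff, $T_{X'X}=0$ for $|X'-X|>\epsilon$. Here $X'-X$ is the shortest signed distance on the circle.

Introduce a twist along $x$,
\begin{equation}
T_{X'X}(\theta)=T_{X'X}\,e^{i\theta(X'-X)/L}.
\end{equation}
The two sets of centers are offset by half a spacing, so $\det T(2\pi)=-\det T(0)$. Whenever the determinant has no zeros, its winding number
\begin{equation}
w=\frac1{2\pi}\arg\det T(\theta)\Big|_0^{2\pi}
\end{equation}
is a half-integer. The inversion $h(\bm r)\to h(-\bm r)$ preserves the statistics and turns $T(\theta)$ into $T(-\theta)$, up to a relabeling of the orbitals. It reverses $w$. No value of $w$ can therefore have probability above $1/2$. Consequently, two independent samples have equal, well-defined $w$ with probability at most $1/2$.

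We now show that localization would make $w$ rigid. Let $c_j=jL/8$, $j=1,\dots,8$. Let $I_j$ and $I_j'$ project onto the orbitals centered within $L/8$ and $L/4$ of $c_j$, respectively. Fix $p>1$. We call a sample {\em localized} if, for all $j$ and all $\psi$,
\begin{equation}
\label{loc}
\|I_j\psi\|\le L^p\|I_j'T\psi\|+L^{-2p-1}\|\psi\|.
\end{equation}

For a given $j$, diagonal unitary transformations move the whole twist to the cut opposite to $c_j$. In this gauge $I_j'T(\theta)=I_j'T$, so Eq.~(\ref{loc}) holds for every $\theta$. Summing it over $j$, we find that $G(\theta)=T(\theta)^{-1}$ exists and $\|G(\theta)\|\le9L^p$. In particular, $w$ is defined. In the same gauge $I_j'T[G(\theta)-G(0)]=0$, and Eq.~(\ref{loc}) gives
\begin{equation}
\label{dG}
\|I_j[G(\theta)-G(0)]\|\le18L^{-p-1}.
\end{equation}

Next, resample the white noises in the strip $|x-c_j|\le L/16$, which changes $T$ into $T+V$. Since $u$ decays rapidly, $V(\theta)-VI_j$ is negligible. Suppose that both samples are localized, and consider
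\[
U(\theta)=[T(\theta)+V(\theta)]G(\theta)=1+V(\theta)G(\theta).
\]
Its determinant winds by the difference of the two values of $w$. We have $\|U(0)^{-1}\|\le9L^p\ln L$, while Eq.~(\ref{dG}) gives $\|U(\theta)-U(0)\|=O(L^{-p-1}\ln L)$. Thus $\|U(0)^{-1}U(\theta)-1\|<1$ for all $\theta$. This loop is contractible, and the two samples have the same $w$.

Resampling the eight strips in turn, we obtain nine identically distributed samples, of which the first and the last are independent. If all nine are localized, these two have the same $w$. Hence
\begin{equation}
\label{deloc}
\Prob(\text{not localized})\ge\tfrac1{18}-o(1).
\end{equation}

Take a normalized $\psi$ violating Eq.~(\ref{loc}). The orbitals selected by $I_j$ are negligible outside the strip $|x-c_j|\le L/7$, which is covered by fewer than $L^2/2$ unit squares. On one of these squares, $S$, the norm of $\psi$ is at least $\|I_j\psi\|/L$, so that
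\begin{equation}
\label{event}
\sigma\equiv\|1_S\psi\|\ge L^{p-1}\|I_j'T\psi\|+L^{-2p-2}.
\end{equation}
There are $O(L^2)$ choices of $j$ and $S$. We fix one for which the event ${\cal E}$, that a normalized $\psi$ satisfying Eq.~(\ref{event}) exists, has
\begin{equation}
\label{PE}
\Prob({\cal E})\ge cL^{-2},\qquad c>0 .
\end{equation}

\section{Divergence of the central peak}

Equation (\ref{event}) describes an almost exact local solution of $T\psi=0$, which need not be confined. We will confine it by an imaginary gauge transformation,\cite{Hatano} $T\to e^{\Phi}Te^{-\Phi}$. The idea that such factors create the low-energy states of random-hopping models is due to Motrunich, Damle, and Huse.\cite{MDH} The logarithmic profile is that of McBryan and Spencer.\cite{MS} What is specific to a LL is that $\Phi$ and $T$ almost commute. The transformation can then be produced by a change of $h$ which is small in $\epsilon$.

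\subsection{Imaginary gauge transformation}

Let $r$ be the distance from the center of $S$, and put
\begin{equation}
\lambda=3p+2 .
\end{equation}
Consider the periodic function equal to $\lambda\ln L$ for $r<L^{1/4}$, to $2\lambda\ln(L^{3/4}/r)$ for $L^{1/4}<r<L^{3/4}$, and to zero in the rest of the cell. Smooth it with a non-negative, rapidly decaying kernel of unit integral and fixed shape, scaled to contain only momenta $k\le L^{-1/8}$. The result, $\phi=\sum_{\bm k}\phi_{\bm k}e^{i\bm k\cdot\bm r}$, satisfies
\begin{equation}
\label{dirichlet}
0\le\phi\le\lambda\ln L,\qquad L^2\sum_{\bm k}k^2|\phi_{\bm k}|^2\le4\pi\lambda^2\ln L .
\end{equation}
Up to negligible terms, $\phi=\lambda\ln L$ for $r<L^{1/4}/2$ and $\phi=0$ for $r>2L^{3/4}$. We set $\Phi=P\phi P$ in both valleys.

Write $Pe^{i\bm q\cdot\bm r}P=e^{-\epsilon q^2/4}\tau_{\bm q}$. The unitary operators $\tau_{\bm q}$ obey $\tau_{\bm k}\tau_{\bm q}=e^{i\epsilon\bm k\wedge\bm q/2}\tau_{\bm k+\bm q}$, with the orientation of the wedge product fixed by the direction of the field. In terms of the harmonics of the noises,
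\begin{equation}
T=\sum_{q<1}v_{\bm q}\eta_{\bm q}\tau_{\bm q},\quad v_{\bm q}=\hat u(q)e^{-\epsilon q^2/4},\quad\eta=\Gamma\xi_1+i\gamma\xi_2 .
\end{equation}
The harmonics with $q<1$ form a real Gaussian vector $\xi$ of dimension $O(L^2)$. Its weight is $e^{-|\xi|^2/2}$, where $|\xi|^2=L^2\sum_{j,\bm q}|\xi_{j,\bm q}|^2$. We may assume $|\xi|\le L^2$. The commutator of $\Phi$ and $T$ is
\begin{align}
[\Phi,T]&=i\sum_{\bm q',\bm q}{\cal B}_{\bm q'\bm q}\,v_{\bm q}\eta_{\bm q}\,\tau_{\bm q'},\\
{\cal B}_{\bm q+\bm k,\bm q}&=2\phi_{\bm k}\,e^{-\epsilon k^2/4}\sin(\epsilon\bm k\wedge\bm q/2).
\end{align}

To generate it by a change of the noises we must divide by $v$, which is small near the cutoff. Let $M=\lambda+3$, and define
\begin{equation}
\beta_{\bm q'\bm q}={\cal B}_{\bm q'\bm q}\,v_{\bm q}/v_{\bm q'}\quad\text{if }\ v_{\bm q},v_{\bm q'}\ge L^{-M},
\end{equation}
and $\beta_{\bm q'\bm q}=0$ otherwise. The function $v^{1/(16M)}$ is Lipschitz, and it is at least $L^{-1/16}$ where $v\ge L^{-M}$. Therefore, if $|\bm q'-\bm q|\le L^{-1/8}$ and one of $v_{\bm q}$, $v_{\bm q'}$ is at least $L^{-M}$, their ratio is $1+o(1)$. This has two consequences:
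\begin{align}
|\beta_{\bm q+\bm k,\bm q}|&\le[1+o(1)]\,\epsilon\,|\bm k\wedge\bm q|\,|\phi_{\bm k}|,\label{b1}\\
|{\cal B}_{\bm q'\bm q}v_{\bm q}-v_{\bm q'}\beta_{\bm q'\bm q}|&\le2L^{-M}|{\cal B}_{\bm q'\bm q}|.\label{b2}
\end{align}
By Eq.~(\ref{dirichlet}) and the Cauchy--Schwarz inequality, $\sum_{\bm k}k|\phi_{\bm k}|=O(L^{-1/8}\sqrt{\ln L})$. All row and column sums of $|\beta|$ are of this order, so $\|\beta\|\to0$.

The matrix $\beta$ maps real functions to real functions. We can thus define a linear flow of the disorder, $\dot\xi={\cal M}\xi$, by
\begin{equation}
\label{flow}
\dot\xi_1=-\frac{\gamma}{\Gamma}\,\beta\xi_2,\qquad\dot\xi_2=\frac{\Gamma}{\gamma}\,\beta\xi_1,\qquad0\le t\le1 .
\end{equation}
It gives $\dot\eta=i\beta\eta$. From Eq.~(\ref{b2}) and $\sum_{\bm q}|\eta_{\bm q}|=O(L^2)$ we get $\|\dot T-[\Phi,T]\|=O(L^{2-M})$. Denote by $T'$ the matrix at $t=1$. Integrating the derivative of $e^{(1-t)\Phi}T_te^{t\Phi}$ and using $\|e^{t\Phi}\|\le L^{t\lambda}$, we obtain
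\begin{equation}
\label{gauge}
\|T'e^{\Phi}-e^{\Phi}T\|=O(L^{\lambda+2-M})=O(L^{-1}).
\end{equation}

\subsection{Probability of the transformed disorder}

Let ${\cal E}'=e^{\cal M}{\cal E}$ and $A=e^{{\cal M}^T}e^{\cal M}-1$. The flow preserves volume, since $\Tr{\cal M}=0$. Hence $\det(1+A)=1$ and $\Prob({\cal E}')=\langle1_{\cal E}\,e^{-\xi\cdot A\xi/2}\rangle$. The Cauchy--Schwarz inequality gives
\begin{align}
\Prob({\cal E})^2&\le\Prob({\cal E}')\,\langle e^{\xi\cdot A\xi/2}\rangle\nonumber\\
&=\Prob({\cal E}')\det(1-A^2)^{-1/2}.
\end{align}
Because $\|{\cal M}\|\to0$, the last factor is at most $\exp\{[2+o(1)]\Tr{\cal M}^T{\cal M}\}$. To evaluate the trace we note that
\[
\sum_{q<1}(\bm k\wedge\bm q)^2=[1+o(1)]\frac{L^2k^2}{16\pi}.
\]
Together with Eqs.~(\ref{dirichlet}), (\ref{b1}), and (\ref{flow}), this yields
\begin{equation}
\label{HS}
\Tr{\cal M}^T{\cal M}\le[1+o(1)]\,\tfrac14\,g^2\lambda^2\ln L,
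\end{equation}
with $g$ defined by Eq.~(\ref{alpha}). Using Eq.~(\ref{PE}), we arrive at
\begin{equation}
\label{cost}
\Prob({\cal E}')\ge L^{-4-g^2\lambda^2/2-o(1)}.
\end{equation}
This is a power of $L$, so events of negligible probability can still be discarded. In particular, $\|T'\|\le\ln L$.

\subsection{Counting the states}

For a sample in ${\cal E}'$, take the function $\psi$ from Eq.~(\ref{event}) and form
\begin{equation}
\Psi=(e^{\Phi}-1)\psi .
\end{equation}
The profile of $\phi$ and the Gaussian decay of $P$ imply that three operators are negligible:
\[
1_S(\Phi-\lambda\ln L),\qquad\Phi(1-I_j'),\qquad1_{r>L/8}\,\Phi .
\]
For $0\le s\le\lambda\ln L$, the difference $e^\Phi-e^s$ equals $\Phi-s$ times a function of $\Phi$ with norm at most $L^\lambda$. Hence $1_S(e^\Phi-L^\lambda)$, $(e^\Phi-1)(1-I_j')$, and $1_{r>L/8}(e^\Phi-1)$ are negligible too.

The first of these facts and Eq.~(\ref{event}) give
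\begin{equation}
\|\Psi\|\ge\tfrac12L^{\lambda}\sigma\ge\tfrac12L^p .
\end{equation}
The second, with Eqs.~(\ref{gauge}) and (\ref{event}), gives
\begin{align}
\|T'\Psi\|&\le\|e^\Phi T\psi\|+O(\ln L)\nonumber\\
&\le L^{\lambda+1-p}\sigma+O(\ln L)\le3L^{1-p}\|\Psi\|.
\end{align}
The third shows that $\Psi$ is confined to $r<L/8$.

This confinement lets us return to the infinite plane. Center the cell on $S$, and identify its white noises with those of the plane. The two amplitudes $h$ then differ negligibly for $r<L/3$. Let $D$ be the disk $r<L/4$. The function $P1_D\Psi$ belongs to the LL of the plane, differs negligibly from $1_D\Psi$, and has Gaussian tails outside $D$. After normalization it gives a state $\chi$ with $\|H\chi\|\le4L^{1-p}$.

For $E=8L^{1-p}$ we then have $\|\Pi_E\chi\|^2\ge3/4$, and so $\Tr(1_D\Pi_E1_D)\ge1/2$. The disorder average of this trace is $N(E)$ times the area of $D$. Equation (\ref{cost}) therefore yields
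\begin{equation}
\label{count}
N(8L^{1-p})\ge L^{-6-g^2(3p+2)^2/2-o(1)}.
\end{equation}
We choose $p=1+1/g$, so that $L=(8/E)^g$. The ratio of consecutive allowed sizes tends to $1$, and $N$ is monotonic. Thus, as $E\to0$,
\begin{equation}
N(E)\ge E^{\,g\left[6+(3+5g)^2/2\right]+o(1)}.
\end{equation}
For $g<1/12$ the square bracket is below $11.84$. This proves Eq.~(\ref{main}).

\subsection{Absence of a $\delta$-function}

It remains to show that $N(0)=0$. Suppose the contrary. The operators $T$ and $T^\dagger$ have the same statistics. By invariance under magnetic translations, the projector $\Pi$ onto $\ker T$ then has the average $\nu P$ with $\nu>0$.

Let $Q$ project onto the $n_0\propto L^2$ circular orbitals with radii below $L/4$. With probability at least $\nu/2$ we have $\Tr\Pi Q\Pi\ge\nu n_0/2$. The rank of $\Pi Q\Pi$ is at most $n_0$, so at least $\nu n_0/4$ of its eigenvalues exceed $\nu/4$. In the span of the corresponding eigenvectors, impose orthogonality to the $O(L^{3/2})$ orbitals with radii between $L/4$ and $L/4+L^{1/2}$. A space of dimension at least $cL^2$ remains.

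A normalized $\psi$ from this space has $\|Q\psi\|^2\ge\nu/4$ and $TQ\psi=-T(1-Q)\psi$. The left-hand side is negligible outside the middle circle of the empty ring, and the right-hand side is negligible inside it. Hence $TQ\psi$ is negligible.

Now carry the functions $Q\psi$ over to a torus, this time with periodic $h$. With probability at least $\nu/3$, the matrix $T$ has $cL^2$ negligible singular values. The others are bounded by $\max|h|$. It follows that
\[
\langle\ln|\det T|\rangle/(L^2\ln L)\to-\infty .
\]
On the other hand, the $\bm q=0$ harmonic of $h_1$ enters $T$ as $s$ times the unit matrix, where $s$ is Gaussian with width proportional to $\hat u(0)/L$. With the other harmonics fixed, $\det T=\prod_i(s-z_i)$, and $\langle\ln|s-z|\rangle\ge-\ln(CL)$ for every complex $z$. Thus $\langle\ln|\det T|\rangle\ge-n_L\ln(CL)$. This contradiction completes the proof.

\section{Discussion and concluding remarks}

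({\em i}) Equation (\ref{shape}) gives the central peak and the two side maxima without adjustable parameters. The peak holds a fraction $\lB^2/2R_1R_2$ of the level, whatever the ratio $\gamma/\Gamma$. Next to it,
\[
\rho_*(E)\approx\frac{\pi^2n_v}{3E_0^4}|E|^3,\qquad0<|E|\ll E_0 .
\]
The picture of states bound to vortices belongs to Lee.\cite{Lee} What Sec.~III adds is the formula for arbitrary anisotropy and the proof that it is asymptotically exact across the band. The $\delta$-function in it is a property of the limit $\lB\to0$. At a finite field, under the conditions of Sec.~V, the peak remains infinitely high but has no weight exactly at $E=0$.

({\em ii}) Our proof supports the idea of Ref.~\onlinecite{MR} that delocalization at $E=0$ acts back on the density of states, but the effect is stronger than their interpolation allows. For $\gamma=0$ the density of states is bounded.\cite{Hupfer} Levels that merely stay in place cannot, therefore, produce Eq.~(\ref{main}): the field $h_2$ must bring levels {\em toward} the center. For $\gamma\ll\Gamma$, the condition Eq.~(\ref{alpha}) is met once $\gamma/\Gamma$ exceeds approximately $12\lB^2/R_c^2$.

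({\em iii}) Equation (\ref{main}) is a lower bound. We do not claim that $\alpha$ is the true exponent, and we have not estimated the energy at which the bound sets in. The bound is consistent with the stronger law $\rho\sim|E|^{-1}\exp(-c|\ln|E||^{2/3})$ predicted for chiral metals,\cite{MDH,MRF} which we do not prove. Unlike that prediction, it does not rely on an effective theory or on the assumption of a metallic phase.

({\em iv}) The shape Eq.~(\ref{shape}) holds for all fields of the form Eq.~(\ref{fields}), including those with a Gaussian correlator. The proof of the divergence needs the momentum cutoff, without which the trace in Eq.~(\ref{HS}) grows faster than $\ln L$. Neither result covers white-noise disorder, which corresponds to uncorrelated bonds.

\end{document}
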